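\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}

\title[A Berkson--Porta theorem of arbitrary order]{A Berkson--Porta theorem for generators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

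\begin{abstract}
Let $L$ be a differential operator of order $m$ with arbitrary holomorphic coefficients on the unit ball of $\C^d$, and let $p$ be its principal symbol. If $L$, with any domain, generates a $C_0$-semigroup on a Banach space of holomorphic functions containing those which extend across the sphere, then $\limsup_{|z|\to1}\re p(z,\bar z)\le0$. For $m\ge2$ this already follows from the existence of solutions of $u_t=Lu$ for short times. Conversely, every such $p$ is the principal symbol of a generator. On the disc, the leading coefficients of generators are exactly the functions $-F(z)\prod_{j=1}^m(z-b_j)(1-\bar b_jz)$ with $|b_j|\le1$ and $\re F\ge0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be the open unit ball of $\C^d$, written $\D$ if $d=1$, and let $X$ be a Banach space such that
\[
\Hol(\overline\B)\subset X\hookrightarrow\Hol(\B).
\]
Here $\Hol(\overline\B)$ consists of the functions holomorphic near $\overline\B$, and the second inclusion is continuous. We call such a space \textit{admissible}. The Hardy, Bergman and Dirichlet spaces, the disc algebra, VMOA and the little Bloch space are examples. Consider a differential operator of order $m\ge1$ and its principal symbol,
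\begin{equation}\label{eq:L}
L=\sum_{|\alpha|\le m}a_\alpha\partial^\alpha,\qquad
p(z,\xi)=\sum_{|\alpha|=m}a_\alpha(z)\xi^\alpha,\qquad a_\alpha\in\Hol(\B).
\end{equation}
Nothing is assumed about the $a_\alpha$ at the boundary. We say that $L$ \textit{generates on $X$} if there is a $C_0$-semigroup on $X$ whose generator $A$ satisfies $Af=Lf$ for all $f\in D(A)$. The domain is not prescribed, so boundary conditions of any kind are allowed.

For $d=m=1$ the situation is well understood. If $f\mapsto Gf'$ generates on $X$, then $G$ is the generator of a global semiflow on $\D$. By the theorem of Berkson and Porta \cite{BP}, this means that
\begin{equation}\label{eq:bp1}
G(z)=-F(z)(z-b)(1-\bar bz),\qquad b\in\overline\D,\quad\re F\ge0 .
\end{equation}
This paper answers the corresponding question in every order and every dimension:
\begin{center}
\smallskip
which symbols $p$ are principal symbols of generators?
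\smallskip
\end{center}

The first order result was obtained by Avicou, Chalendar and Partington \cite{ACP} for quasicontractive semigroups on the Hardy and Dirichlet spaces. Gallardo-Guti\'errez and Yakubovich \cite{GY} proved it for all $C_0$-semigroups on admissible spaces, and Arendt and Chalendar \cite{AC} under other hypotheses on $X$ and for general planar domains. Terms of order zero are added in \cite{GSY,Be}. The proofs for general $C_0$-semigroups identify the semigroup with a weighted composition by the local flow of $G$, and nothing of this kind is available when $m\ge2$. The closest work in higher order concerns Hilbert spaces on $\D$. Chalendar and Partington \cite{CP} treat second order operators by forms, and give necessary and sufficient conditions for $f\mapsto Gf^{(m)}$ to generate a quasicontractive semigroup on a class of weighted Hardy spaces. Carlson \cite{Ca} studies symmetric operators and their selfadjoint extensions.

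We show that the answer depends only on the number
\[
\beta(p):=\limsup_{|z|\to1}\re p(z,\bar z).
\]
\textit{A symbol $p$ is the principal symbol of an operator which generates on some admissible space if and only if $\beta(p)\le0$.} For $d=1$ and $p(z,\xi)=G(z)\xi^m$ this says that
\begin{equation}\label{eq:bpm}
G(z)=-F(z)\prod_{j=1}^m(z-b_j)(1-\bar b_jz),\qquad b_j\in\overline\D,\quad \re F\ge0,
\end{equation}
with $F\in\Hol(\D)$. Thus \eqref{eq:bp1} persists in the absence of a flow, with $m$ points in place of the Denjoy--Wolff point.

The main result is the necessity, Theorem~\ref{th:nec}. For $m\ge2$ it requires neither a Banach space, nor uniqueness, nor an estimate: if $\beta(p)>0$, then for some $f\in\Hol(\overline\B)$ the problem $u_t=Lu$, $u(0)=f$, has no solution in $\Hol(\B)$ on any time interval, whatever the lower order terms are. This is a holomorphic counterpart of the theorem of Lax and Mizohata \cite{La,Mi}. The difficulty is that the inequality concerns the sphere, where $L$ is not defined. Even if radial limits exist, they do not determine the sign of $\beta(p)$, as $G(z)=z^m(1+z)/(1-z)$ shows.

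In place of the flow we apply the resolvent at $n^m\mu$ to a power $f^n$, and measure the exponential size of the result as $n\to\infty$. This gives a plurisubharmonic function of $(\mu,z)$ which satisfies a Hamilton--Jacobi equation involving $p$ alone (Section~\ref{sec:asymp}). The maximum principle in $z$ shows that $\re p(z,\bar z)$ is bounded above, so that it has boundary values. After a blow-up at a typical boundary point, the maximum principle in $\mu$ gives their sign (Section~\ref{sec:nec}).

Section~\ref{sec:suff} contains the converse. It also shows that if $\beta(p)<0$, then the Cauchy problem has unique global solutions for all lower order terms. If $\beta(p)=0$ these terms do matter, and we do not classify them. The results are put together in Section~\ref{sec:concl}, where we also bound the number of boundary conditions. In Section~\ref{sec:conf} we determine the simply connected domains on which an equation of heat type can be solved.

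\section{Symbols of Berkson--Porta type}\label{sec:symb}

Let $p$ be as in \eqref{eq:L} and put $q(z):=p(z,\bar z)$. We consider the condition
\[
(BP)\hspace{1cm}\limsup_{|z|\to1}\re q(z)\le0 .
\]
If $L$ is transformed by a unitary change of variables $f\mapsto f\circ\Gamma$, then $q$ becomes $q\circ\Gamma$. So $(BP)$ is unitarily invariant.

For $e\in\Sp:=\partial\B$ and $0<|\zeta|<1$ let
\[
\sigma_e(\zeta):=p(\zeta e,\bar e/\zeta)=\sum_{l\ge-m}s_l(e)\zeta^l,
\qquad\mbox{so that}\qquad q(\zeta e)=|\zeta|^{2m}\sigma_e(\zeta).
\]
Define $H_e\in\Hol(\D)$ by
\begin{equation}\label{eq:H}
\sigma_e(\zeta)-H_e(\zeta)=\sum_{l=1}^m\Big(s_{-l}(e)\zeta^{-l}-\overline{s_{-l}(e)}\,\zeta^l\Big).
\end{equation}
Then $H_e(\zeta)$ is continuous in $(e,\zeta)$. The right-hand side of \eqref{eq:H} is continuous on $\Sp\times(\C\setminus\{0\})$ and purely imaginary for $\zeta$ on the unit circle $\T$. Hence $\re(\sigma_e-H_e)\to0$ as $|\zeta|\to1$, uniformly in $e$, and the maximum principle gives the following.

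\begin{lem}\label{lem:H}
Condition $(BP)$ holds if and only if $\re H_e\le0$ on $\D$ for all $e\in\Sp$. In particular, it is preserved under locally uniform convergence of the coefficients.
\end{lem}

The next statement is a disc version of the factorization of generalized Nevanlinna functions in \cite{DLLS}. We include a direct proof.

\begin{prop}\label{prop:factor}
Let $d=1$ and $p(z,\xi)=G(z)\xi^m$. Then $(BP)$ holds if and only if $G$ has the form \eqref{eq:bpm}.
\end{prop}

\begin{proof}
Note that $(z-b)(\rho^2-\bar bz)=z|z-b|^2$ for $|z|=\rho$. If $G$ is given by \eqref{eq:bpm} with $F\in\Hol(\overline\D)$, this identity with $\rho=1$ gives $(BP)$. For general $F$, approximate by $F(rz)$ and use Lemma~\ref{lem:H}.

Assume $(BP)$ and let $G_\eps=G-\eps z^m$, $\eps>0$. Near $\T$ we have $\re(G_\eps/z^m)<0$. By the argument principle $G_\eps$ has exactly $m$ zeros $b_1^\eps,\dots,b_m^\eps$ in $\D$. For $\rho$ close to $1$, the function
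\[
-G_\eps(z)\Big/\prod_{j=1}^m(z-b_j^\eps)(\rho^2-\overline{b_j^\eps}z)
\]
is holomorphic on $\rho\overline\D$. It has positive real part on $\rho\T$, hence on $\rho\D$. Let $\rho\to1$, and then $\eps\to0$ along a sequence for which $b_j^\eps\to b_j\in\overline\D$. The meromorphic function $F$ defined by \eqref{eq:bpm} satisfies $\re F\ge0$ outside a finite set. So it has no poles.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $p$ satisfy $(BP)$.
\begin{itemize}
\item[a)] If $-p$ also satisfies $(BP)$, then $p$ is a polynomial of degree at most $2m$ in $z$.
\item[b)] If $p$ is a polynomial of degree less than $m$ in $z$, then $p=0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $p_j$ be the homogeneous part of $p$ of degree $j$ in $z$. Then $s_l(e)=p_{l+m}(e,\bar e)$, so $s_l=0$ on $\Sp$ implies $p_{l+m}=0$. In a), each $H_e$ is constant by Lemma~\ref{lem:H}, whence $s_l=0$ for $l>m$. In b), we have $H_e(\zeta)=\sum_{l=1}^m\overline{s_{-l}(e)}\zeta^l$. Since $H_e(0)=0$ and $\re H_e\le0$, it follows that $H_e=0$.
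\end{proof}

\section{Asymptotic resolvents}\label{sec:asymp}

In this section $\Omega\subset\C^d$ is a domain, $f\in\Hol(\Omega)$, and $p(z,\xi)=\sum_{|\alpha|=m}c_\alpha(z)\xi^\alpha$ with $c_\alpha\in\Hol(\Omega)$. We write $\C_+=\{\re\mu>0\}$ and $\partial=(\partial/\partial z_1,\dots,\partial/\partial z_d)$.

An \textit{asymptotic resolvent} for $(p,f)$ consists of positive integers $n_k\to\infty$, open sets $\Omega_k\subset\Omega$ such that each compact subset of $\Omega$ lies in $\Omega_k$ for large $k$, operators
\[
P_k=\sum_{|\alpha|\le m}c_{\alpha,k}\,n_k^{-|\alpha|}\partial^\alpha,\qquad c_{\alpha,k}\in\Hol(\Omega_k),
\]
and functions $U_k(\mu,z)$ holomorphic on $\C_+\times\Omega_k$, such that
\begin{itemize}
\item[(R1)] $c_{\alpha,k}\to c_\alpha$ if $|\alpha|=m$ and $c_{\alpha,k}\to0$ if $|\alpha|<m$, locally uniformly;
\item[(R2)] $\limsup_k\sup_K|U_k|^{1/n_k}\le1$ for each compact $K\subset\C_+\times\Omega$;
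\item[(R3)] $|(\mu-P_k)U_k-f^{n_k}|^{1/n_k}\to0$ locally uniformly on $\C_+\times\Omega$.
\end{itemize}
Our aim is the following result on the model problem which will arise from the blow-up. We write $w=(w_1,w')$, where $w'$ is absent if $d=1$.

\begin{thm}\label{th:model}
Let $\Omega=\{w\in\C^d:2\re w_1>|w'|^2\}$, $f(w)=1/(1+w_1)$ and $p(w,\xi)=c(-\xi_1)^m$ with $\re c>0$. Then $(p,f)$ has no asymptotic resolvent.
\end{thm}

The proof needs four lemmas, valid for any asymptotic resolvent. We use them again in Section~\ref{sec:nec}. Put $u_k=n_k^{-1}\log|U_k|$ and define the \textit{indicator}
\[
\Psi(x):=\lim_{j\to\infty}\ \sup\{u_k(y):k\ge j,\ |y-x|\le1/j\},\qquad x\in\C_+\times\Omega .
\]
By (R2), $\Psi\le0$. Locally, $\Psi$ is the decreasing limit of the upper semicontinuous regularizations of $\sup_{k\ge j}u_k$. Hence $\Psi$ is plurisubharmonic; here and below we allow the constant $-\infty$. If $x_k\to x$ along a subsequence, then $\limsup u_k(x_k)\le\Psi(x)$. For a suitable subsequence and suitable $x_k\to x$, one has $u_k(x_k)\to\Psi(x)$.

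The indicator is an upper relaxed limit in the sense of Barles and Perthame, and the arguments with test functions below come from the theory of viscosity solutions; see \cite[Sections 3 and 6]{CIL}. The first lemma is in the manner of Wiman and Valiron \cite{Ha}, and the second is an asymptotic analogue of Zerner's extension theorem \cite{Ze}.

\begin{lem}\label{lem:wv}
Let $B$ be an open ball, let $\chi_k\to\chi$ in $C^1(B;\R)$ and let $V_k\in\Hol(B)$. Suppose that $|V_k|e^{-n_k\chi_k}$ attains a positive maximum over $B$ at $z_k$, and that $z_k\to z_0\in B$. Then, with $\xi=2\partial\chi(z_0)$,
\[
n_k^{-|\alpha|}\,\partial^\alpha V_k(z_k)/V_k(z_k)\to\xi^\alpha\qquad\mbox{for all }\alpha .
\]
\end{lem}

\begin{proof}
Let $W_k(y)=V_k(z_k+y/n_k)/V_k(z_k)$. Then
\[
\log|W_k(y)|\le n_k\big(\chi_k(z_k+y/n_k)-\chi_k(z_k)\big)\to\re(\xi\cdot y)
\]
locally uniformly on $\C^d$, where $\xi\cdot y=\sum\xi_jy_j$. So $(W_k)$ is normal. Each limit $W$ is entire and satisfies $|W(y)e^{-\xi\cdot y}|\le1=W(0)$. Thus $W_k\to e^{\xi\cdot y}$, and we differentiate at $0$.
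\end{proof}

\begin{lem}\label{lem:hj}
Let $\mu\in\C_+$ and let $\chi$ be a real $C^1$ function near $z_0\in\Omega$. If $\Psi(\mu,\cdot)-\chi$ has a local maximum at $z_0$ and $\Psi(\mu,z_0)>\log|f(z_0)|$, then
\[
p\big(z_0,2\partial\chi(z_0)\big)=\mu .
\]
\end{lem}

\begin{proof}
Adding $|z-z_0|^2$ to $\chi$, we may assume that $z_0$ is the only maximum point in a small closed ball $\overline B$ centered at $z_0$. Pass to a subsequence and take $(\mu_k,y_k)\to(\mu,z_0)$ with $u_k(\mu_k,y_k)\to\Psi(\mu,z_0)$. Let $z_k$ maximize $u_k(\mu_k,\cdot)-\chi$ on $\overline B$. Then
\[
\liminf_k\big(u_k(\mu_k,z_k)-\chi(z_k)\big)\ge\Psi(\mu,z_0)-\chi(z_0).
\]
So each cluster point of $(z_k)$ maximizes $\Psi(\mu,\cdot)-\chi$. It follows that $z_k\to z_0$ and $u_k(\mu_k,z_k)\to\Psi(\mu,z_0)>\log|f(z_0)|$. By (R3), the quotient $(\mu_k-P_k)U_k/U_k$, evaluated at $(\mu_k,z_k)$, tends to $0$. By (R1) and Lemma~\ref{lem:wv}, it tends to $\mu-p(z_0,2\partial\chi(z_0))$.
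\end{proof}

\begin{lem}\label{lem:large}
Let $M,N>0$, and suppose that $|f|\ge e^{-M}$ and $|\partial f/f|\le N$ on a closed ball $\overline B(z_0,r)\subset\Omega$. Then $\Psi(\mu,z_0)\le\log|f(z_0)|$ for all $\mu\in\C_+$ such that
\[
|\mu|>\max\{|p(z,\xi)|:|z-z_0|\le r,\ |\xi|\le N+2M/r\}.
\]
\end{lem}

\begin{proof}
The function $\chi=\log|f|+M|z-z_0|^2/r^2$ is nonnegative on the boundary of the ball. If the conclusion fails, then $\Psi(\mu,\cdot)-\chi$ has a positive maximum at an interior point. Since $|2\partial\chi|\le N+2M/r$, this contradicts Lemma~\ref{lem:hj}.
\end{proof}

The last lemma turns an upper bound for $\Psi$ into information on the symbol. On $\{f\ne0\}$ we put $\sigma(z):=p(z,\partial f(z)/f(z))$.

\begin{lem}\label{lem:saddle}
Let $\mu\in\C_+$ and let $E\subset\{f\ne0\}$ be a relatively open subset of a complex line. Suppose that for each $z_0\in E$ there is $C\ge0$ such that
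\begin{equation}\label{eq:quad}
\Psi(\mu,z)\le\log|f(z)|+C|z-z_0|^2
\end{equation}
for all $z\in\C^d$ near $z_0$. Then the restriction of $\mu-\sigma$ to $E$ has no isolated zero.
\end{lem}

\begin{proof}
Let $V_k=U_k(\mu,\cdot)/f^{n_k}$ on $\{f\neq0\}$. Conjugation by $f^{n_k}$ turns $n_k^{-1}\partial$ into $n_k^{-1}\partial+\partial f/f$. So (R1) and (R3) give, locally uniformly,
\begin{equation}\label{eq:V}
(\mu-\sigma_k)V_k-\sum_{1\le|\alpha|\le m}d_{\alpha,k}\,n_k^{-|\alpha|}\partial^\alpha V_k\to1,
\end{equation}
where $\sigma_k\to\sigma$ and the $d_{\alpha,k}$ are locally uniformly bounded.

Let $z_0\in E$ with $\sigma(z_0)\ne\mu$, and put $W_k=V_k-(\mu-\sigma(z_0))^{-1}$. We claim that $W_k(y_k)\to0$ whenever $y_k\to z_0$. Otherwise $|W_k(y_k)|\ge\eta>0$ along a subsequence. Take a small closed ball $\overline B\subset\{f\ne0\}$ centered at $z_0$ on which \eqref{eq:quad} holds. Let $\chi_k(z)=(C+1)|z-y_k|^2$, and let $z_k$ maximize $|W_k|e^{-n_k\chi_k}$ on $\overline B$. Then
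\[
|W_k(z_k)|\ge\eta\,e^{n_k\chi_k(z_k)}\ge\eta .
\]
Hence each cluster point $z_*$ of $(z_k)$ satisfies
\[
(C+1)|z_*-z_0|^2\le\max\{0,\Psi(\mu,z_*)-\log|f(z_*)|\}\le C|z_*-z_0|^2 .
\]
Thus $z_k\to z_0$, and \eqref{eq:V} gives
\[
(\mu-\sigma_k(z_k))W_k(z_k)-\sum_{1\le|\alpha|\le m}d_{\alpha,k}(z_k)\,n_k^{-|\alpha|}\partial^\alpha W_k(z_k)\to0 .
\]
Divide by $W_k(z_k)$ and apply Lemma~\ref{lem:wv}, in which now $\xi=0$. We obtain $\mu=\sigma(z_0)$, a contradiction. This proves the claim.

By the claim, $(\mu-\sigma)V_k\to1$ uniformly on compact subsets of $E\setminus\{\sigma=\mu\}$. If $\mu-\sigma$ had an isolated zero in $E$, these holomorphic functions would tend to $1$ uniformly on a small circle and vanish at its center. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:model}]
Assume that there is an asymptotic resolvent. For $a=(x,w')\in\Omega$ with $x$ real, $\Omega$ contains the real line $\ell_a=\{(x+iy,w'):y\in\R\}$. We restrict $\Psi$ and $\log|f|$ to this line and normalize:
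\begin{align*}
\psi_{\mu,a}(y)&=\Psi\big(\mu,(x+iy,w')\big)+\log(1+x),\\
\phi_a(y)&=\log|f(x+iy,w')|+\log(1+x)=-\tfrac12\log\Big(1+\frac{y^2}{(1+x)^2}\Big).
\end{align*}
The function $\psi_{\mu,a}$ is upper semicontinuous and bounded above. Consider the finite set $\Xi(\mu)=\{\im\zeta:c\zeta^m=\mu\}$.

\smallskip
\textit{Step 1. If $g\in C^1(\R)$, if $\psi_{\mu,a}-g$ has a local maximum at $y_0$, and if $\psi_{\mu,a}(y_0)>\phi_a(y_0)$, then $g'(y_0)\in\Xi(\mu)$.}

We may assume that the maximum is strict. Let $w^0$ be the corresponding point of $\ell_a$, and put $\chi_j(w)=g(\im w_1)+j\dist(w,\ell_a)^2$ for $j\ge1$. Let $w^j$ maximize $\Psi(\mu,\cdot)-\chi_j$ on a fixed small closed ball centered at $w^0$. Then
\[
\Psi(\mu,w^j)-g(\im w_1^j)-j\dist(w^j,\ell_a)^2\ge\Psi(\mu,w^0)-g(y_0).
\]
Since $\Psi\le0$, the cluster points of $(w^j)$ lie on $\ell_a$. By upper semicontinuity and strictness, $w^j\to w^0$. The same inequality now gives $\Psi(\mu,w^j)>\log|f(w^j)|$ for large $j$. By Lemma~\ref{lem:hj}, the number $\zeta=-2(\partial\chi_j/\partial w_1)(w^j)$ satisfies $c\zeta^m=\mu$. Its imaginary part is $g'(\im w_1^j)$, and we let $j\to\infty$.

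\smallskip
\textit{Step 2. We have $\psi_{\mu,a}\le0$.}

Suppose first that $\mu\notin c\R$, so that $0\notin\Xi(\mu)$. If $\sup\psi_{\mu,a}>0$, then $\psi_{\mu,a}(y)-\eps\sqrt{1+y^2}$ has a positive maximum on $\R$ for each small $\eps>0$. As $\phi_a\le0$, Step 1 shows that $\Xi(\mu)$ meets each interval $(-\eps,\eps)$, which is false. For $\mu\in c\R$, use the sub-mean value inequality in $\mu$.

\smallskip
\textit{Step 3. We have $\psi_{\mu,a}(y)<0$ for $y\ne0$.}

The function $\mu\mapsto\psi_{\mu,a}(y)$ is subharmonic and nonpositive on $\C_+$. For large $|\mu|$ it is at most $\phi_a(y)<0$, by Lemma~\ref{lem:large}. By the maximum principle it is negative everywhere.

\smallskip
\textit{Step 4.} Let $\mu=2^{-m}c$ and $a_0=(1,0)$. Choose $\theta>0$ such that $\Xi(\mu)$ has no nonzero element in $[-\theta,\theta]$. By Step 3 and upper semicontinuity, there is $\eta>0$ such that $\psi_{\mu,a}(\pm\theta)\le-2\eta$ for all $a$ near $a_0$. Take $\Theta\in C^1(\R)$ with
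\[
0<\Theta'\le1,\qquad\Theta>-2\eta,\qquad\Theta(t)=t\ \mbox{ for }t\ge-\eta,
\]
and let $g=\Theta\circ\phi_a$. Then $g\ge\phi_a$, and $0<|g'(y)|\le\theta$ for $0<|y|\le\theta$. Moreover $\psi_{\mu,a}\le g$ at $\pm\theta$ and, by Step 2, at $0$. By Step 1, $\psi_{\mu,a}-g$ cannot have a positive maximum on $[-\theta,\theta]$. So $\psi_{\mu,a}\le g=\phi_a$ for $|y|\le\min\{\theta,\sqrt\eta\}$ and all $a$ near $a_0$.

We have shown that $\Psi(\mu,\cdot)\le\log|f|$ in a neighborhood of $a_0$. But $\sigma(w)=c(1+w_1)^{-m}$, so $a_0$ is an isolated zero of $\mu-\sigma$ on the complex line $w'=0$. This contradicts Lemma~\ref{lem:saddle}.
\end{proof}

\section{The Solvability Condition}\label{sec:nec}

Let $L$ and $p$ be as in \eqref{eq:L}. By a \textit{solution} on $[0,t_0]$ of the Cauchy problem
\begin{equation}\label{eq:cp}
u_t=Lu,\qquad u(0)=f,
\end{equation}
we mean a continuous map $u:[0,t_0]\to\Hol(\B)$ such that $u(t)=f+\int_0^tLu(s)\,ds$. We consider the following \textit{solvability condition}.
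\begin{itemize}
\item[$(S)$] For each $f\in\Hol(\overline\B)$, problem \eqref{eq:cp} has a solution on some interval $[0,t_0]$, where $t_0>0$ may depend on $f$. If $m=1$, we require this for every $t_0>0$.
\end{itemize}
If $L$ generates a semigroup $T$ on an admissible space, then $(S)$ holds. Indeed, $T(t)f-f=A\int_0^tT(s)f\,ds$, and $L$ is continuous on $\Hol(\B)$, so $u(t)=T(t)f$ is a solution.

\begin{thm}\label{th:nec}
If $L$ satisfies $(S)$, then $p$ satisfies $(BP)$.
\end{thm}

We assume $(S)$ until the end of the proof. The first lemma produces asymptotic resolvents.

\begin{lem}\label{lem:res}
Let $f\in\Hol(\overline\B)$ with $|f|\le1$ on $\B$, let $K\subset\B$ be compact, $\kappa>0$ and $0<\eps\le1$. For each sufficiently large $n$ there is $U\in\Hol(\C_+\times\B)$ such that
\[
|U|\le e^{\eps n}\quad\mbox{and}\quad|(\mu-\kappa n^{-m}L)U-f^n|\le e^{-n/\eps}
\qquad\mbox{on }\{\re\mu\ge\eps\}\times K .
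\]
\end{lem}

\begin{proof}
Choose $r>1$ such that $f$ belongs to $Y=H^\infty(r\B)$ and $\|f\|_Y\le e^{\eps/2}$. Let $Z(t_0)$ be the space of pairs $(g,u)$, where $g\in Y$ and $u$ is a solution on $[0,t_0]$ with $u(0)=g$. It is a closed subspace of the Fr\'echet space $Y\times C([0,t_0];\Hol(\B))$. If $m\ge2$, then $Y$ is the union of the images of the projections $Z(1/j)\to Y$. One of these images is not meager. By the open mapping theorem that projection is open and onto, and we take $t_0=1/j$. If $m=1$, every projection $Z(t_0)\to Y$ is open and onto, and we take $t_0=2\kappa/\eps^2$. In both cases there is $C$ such that each $g\in Y$ is the initial value of a solution with $|u|\le C\|g\|_Y$ on $[0,t_0]\times K$.

Take such a solution for $g=f^n$, and put
\[
\tau=n^m/\kappa,\qquad U(\mu,\cdot)=\tau\int_0^{t_0}e^{-\tau\mu t}u(t)\,dt .
\]
Integration by parts gives $(\mu-\tau^{-1}L)U-f^n=-e^{-\tau\mu t_0}u(t_0)$. For large $n$ we have $\tau\eps t_0\ge2n/\eps$. So the two quantities to be estimated are at most $C\eps^{-1}e^{\eps n/2}$ and $Ce^{\eps n/2-2n/\eps}$.
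\end{proof}

\begin{lem}\label{lem:upper}
Let $R=\max\{|p(z,\xi)|:|z|\le3/4,\ |\xi|\le19\}$. Then $\re H_e\le R$ on $\D$ for all $e\in\Sp$.
\end{lem}

\begin{proof}
By unitary invariance we may take $e=e_1=(1,0)$. Let $f(z)=z_1$. Lemma~\ref{lem:res}, with $\kappa=1$, $\eps=1/k$, $K=(1-1/k)\overline\B$ and some $n=n_k\ge k$, gives an asymptotic resolvent for $(p,f)$ on $\B$, with $P_k=n_k^{-m}L$. Fix $\mu\in\C_+$ with $|\mu|>R$, and let
\[
v(z)=\Psi(\mu,z)-\log|z_1| .
\]
By Lemma~\ref{lem:large} with $r=1/8$, $M=1$ and $N=3$, we have $v(z)\le0$ whenever $|z_1|=1/2$ and $|z'|\le1/8$. For fixed $z'$, the function $v(\cdot,z')$ is subharmonic on $0<|z_1|<(1-|z'|^2)^{1/2}$, and $v\le-\log|z_1|$. The maximum principle on an annulus gives
\[
v(z)\le-\tfrac12\log(1-|z'|^2)\le|z'|^2\qquad(z\in\B,\ |z_1|\ge1/2,\ |z'|\le1/8).
\]
Thus Lemma~\ref{lem:saddle} applies to $E=\{\zeta e:1/2<|\zeta|<1\}$, on which $\sigma(\zeta e)=\sigma_e(\zeta)$. Since $|\sigma_e|\le R$ for $|\zeta|=1/2$, the function $\mu-\sigma_e$ is not identically zero. So it has no zero in $1/2<|\zeta|<1$. As $\mu$ was arbitrary, $\re\sigma_e\le R$ on this annulus. We conclude by \eqref{eq:H} and the maximum principle.
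\end{proof}

\begin{lem}\label{lem:bv}
As $\rho\uparrow1$, the functions $e\mapsto q(\rho e)$ converge almost everywhere and in $L^{1/2}(\Sp)$ to a function $q^*$. If $\re q^*\le0$ almost everywhere, then $(BP)$ holds.
\end{lem}

\begin{proof}
The functions $R-H_e$ have nonnegative real part, and their values at $0$ are bounded. By Smirnov's theorem they form a bounded subset of $H^{1/2}(\D)$; see \cite[Chapters 2 and 3]{Du}. In view of \eqref{eq:H}, for each $e$ the functions $\zeta\mapsto q(\rho\zeta e)$ converge almost everywhere and in $L^{1/2}(\T)$, and they are bounded in $L^{1/2}(\T)$ uniformly in $e$ and $\rho\ge1/2$. Integration by slices and dominated convergence give the first assertion.

If $\re q^*\le0$ almost everywhere, then for almost every $e$ the bounded holomorphic function $\exp H_e$ has boundary values of modulus at most $1$. Hence $\re H_e\le0$ on $\D$. By continuity this holds for all $e$, and Lemma~\ref{lem:H} applies.
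\end{proof}

So far we control only the single function $q$. The next lemma will allow us to recover all the coefficients of $p$ from it.

\begin{lem}\label{lem:poly}
Let $B\subset\C^d$ be a ball and $Q_k(w)=\sum_{|\gamma|\le m}h_{\gamma,k}(w)\bar w^\gamma$ with $h_{\gamma,k}\in\Hol(\overline B)$. If $\int_B|Q_k|^{1/2}\to0$, then $h_{\gamma,k}\to0$ locally uniformly on $B$ for each $\gamma$.
\end{lem}

\begin{proof}
Each $Q=Q_k$ solves the elliptic equation $\Delta^{m+1}Q=0$. Hence $|Q(w)|\le Cr^{-2d}\int_{B(w,r)}|Q|$ whenever $B(w,r)\subset B$, with $C=C(d,m)$. We lower the exponent by the usual argument. Let $N$ be the maximum of $\dist(w,\partial B)^{4d}|Q(w)|$ on $B$, attained at a point $w$ at distance $2r$ from $\partial B$. Then $|Q|\le Nr^{-4d}$ on $B(w,r)$, so
\[
N(2r)^{-4d}=|Q(w)|\le Cr^{-4d}N^{1/2}\int_B|Q|^{1/2}.
\]
Thus $Q_k\to0$ locally uniformly. By interior estimates the same is true of all derivatives. Now apply $\bar\partial^\gamma$ and use descending induction on $|\gamma|$.
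\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nec}]
Suppose that $(BP)$ fails. By Lemma~\ref{lem:bv}, $\re q^*>0$ on a set of positive measure. Let $\Omega$ be the domain of Theorem~\ref{th:model}, and put $\Lambda_\delta(w)=(1-\delta w_1,\sqrt\delta\,w')$ for $\delta>0$. The sets
\[
\Lambda_\delta^{-1}(\B)=\{2\re w_1>|w'|^2+\delta|w_1|^2\}
\]
increase to $\Omega$ as $\delta\downarrow0$.

\smallskip
\textit{Step 1. Choice of a boundary point.} Let $d\Gamma$ be the normalized Haar measure on the unitary group. A point $z\in\B$ which tends to $e_1$ can be written as $z=\rho\Gamma'e_1$, with $\rho\to1$ and $\Gamma'$ unitary, $\Gamma'\to I$. Then
\begin{multline*}
\int|q(\Gamma z)-q^*(\Gamma e_1)|^{1/2}d\Gamma\\
\le\int|q(\rho\Gamma e_1)-q^*(\Gamma e_1)|^{1/2}d\Gamma+\int|q^*(\Gamma\Gamma'e_1)-q^*(\Gamma e_1)|^{1/2}d\Gamma\to0,
\end{multline*}
by Lemma~\ref{lem:bv} and the continuity of translations in $L^{1/2}$. By Fubini's theorem,
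\[
\int\!\!\int_K|q(\Gamma\Lambda_\delta w)-q^*(\Gamma e_1)|^{1/2}\,dV(w)\,d\Gamma\to0\qquad(\delta\to0)
\]
for each compact $K\subset\Omega$, where $dV$ is Lebesgue measure. A diagonal argument gives $\delta_k\downarrow0$ such that, for almost every $\Gamma$, the inner integrals tend to $0$ for all $K$. Choose such a $\Gamma$ for which $c:=q^*(\Gamma e_1)$ has positive real part. By unitary invariance we may assume that $\Gamma=I$. Writing $\Lambda_k=\Lambda_{\delta_k}$, we have $q\circ\Lambda_k\to c$ in $L^{1/2}_{\rm loc}(\Omega)$.

\smallskip
\textit{Step 2. The limit symbol.} On $\Omega_k=\Lambda_k^{-1}(\B)$ define the differential operator $L_k$ by $L_k(g\circ\Lambda_k)=\delta_k^m(Lg)\circ\Lambda_k$. Its principal symbol is
\[
p\big(\Lambda_kw,(-\xi_1,\sqrt{\delta_k}\,\xi')\big)=:\sum_{|\gamma|\le m}h_{\gamma,k}(w)(-\xi_1)^{m-|\gamma|}(\xi')^\gamma,
\]
where $\gamma$ has $d-1$ components. Consequently
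\[
q(\Lambda_kw)=\sum_{|\gamma|\le m}h_{\gamma,k}(w)(1-\delta_k\bar w_1)^{m-|\gamma|}(\bar w')^\gamma .
\]
Apply Lemma~\ref{lem:poly} to $q\circ\Lambda_k-c$, and look at the monomials in $\bar w$ which do not contain $\bar w_1$. We find that $h_{0,k}\to c$ and $h_{\gamma,k}\to0$ for $\gamma\ne0$, locally uniformly on $\Omega$. So the principal symbols of the $L_k$ converge to $c(-\xi_1)^m$.

\smallskip
\textit{Step 3. The asymptotic resolvent.} Let $f_k(z)=\delta_k/(1+\delta_k-z_1)$. Then $f_k\in\Hol(\overline\B)$, $|f_k|\le1$ on $\B$, and $f_k(\Lambda_kw)=1/(1+w_1)$. Take compact sets $K_k\subset\Omega_k$ such that each compact subset of $\Omega$ lies in $K_k$ for large $k$. For each $k$ choose $n_k\ge k$ so large that:
\begin{itemize}
\item the coefficients of $L_k$ of order less than $m$ are bounded by $n_k/k$ on $K_k$;
\item Lemma~\ref{lem:res} applies with $n=n_k$ to $f_k$, $K=\Lambda_k(K_k)$, $\kappa=\delta_k^m$ and $\eps=1/k$.
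\end{itemize}
Let $U$ be the function given by that lemma, and put $U_k(\mu,w)=U(\mu,\Lambda_kw)$ and $P_k=n_k^{-m}L_k$. The first requirement and Step 2 give (R1), and the second gives (R2) and (R3), for the symbol $c(-\xi_1)^m$ and the function $1/(1+w_1)$. This contradicts Theorem~\ref{th:model}.
\end{proof}

\begin{exam}\label{ex:sharp}
Let $d=1$.
\begin{itemize}
\item[a)] The case $m=1$ has to be singled out in $(S)$. For $L=d/dz$ and $f\in\Hol(\overline\D)$, the function $f(z+t)$ is a solution for small $t$, but $(BP)$ fails.
\item[b)] The inclusion $\Hol(\overline\D)\subset X$ cannot be omitted. As in \cite[Section 3]{AC}, regard $H^2(2\D)$ as a space of functions on $\D$. Then $(3/2-z)\,d/dz$ generates on it, and $(BP)$ fails.
\item[c)] If $\beta(p)=0$, lower order terms may destroy solvability. For $L=i(z\,d/dz)^3+(z\,d/dz)^2$ and $f=\sum2^{-n}z^n$, a solution would have the Taylor coefficients $2^{-n}e^{t(in^3+n^2)}$. This is impossible for $t>0$.
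\end{itemize}
\end{exam}

\section{Generators with prescribed symbol}\label{sec:suff}

We turn to the converse. As in \cite{ACP,CP}, the tool is dissipativity in a Hilbert space. Let $\cA_m$ be the weighted Bergman space on $\B$ and, for $d=1$, let $\cD_m$ be the space of Dirichlet type, with the norms
\[
\|f\|_{\cA_m}^2=\int_\B|f|^2(1-|z|^2)^{m-1}dV,\qquad
\|f\|_{\cD_m}^2=\sum_{j<m}|f_j|^2+\|f^{(m)}\|_{\cA_m}^2 .
\]
Here $f_j$ are the Taylor coefficients of $f$. Thus $f\in\cD_m$ if and only if $\sum(j+1)^m|f_j|^2<\infty$, and $\cD_1$ is the Dirichlet space. All these spaces are admissible.

\begin{thm}\label{th:suff}
Let $p(z,\xi)=\sum_{|\alpha|=m}a_\alpha(z)\xi^\alpha$ satisfy $(BP)$.
\begin{itemize}
\item[a)] The operator $f\mapsto\sum_{|\alpha|=m}\partial^\alpha(a_\alpha f)$ generates a contraction semigroup on $\cA_m$.
\end{itemize}
If $d=1$ and $p(z,\xi)=G(z)\xi^m$, then moreover:
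\begin{itemize}
\item[b)] The operator $f\mapsto Gf^{(m)}$ generates a quasicontractive semigroup on $\cD_m$.
\item[c)] On each of $H^2(\D)$ and $A^2(\D)$, some operator with principal symbol $p$ generates a contraction semigroup.
\end{itemize}
\end{thm}

These operators need not map polynomials into the space, so we work through the adjoint. Let $\cH$ be an admissible Hilbert space in which the monomials form an orthogonal basis. If $h$ is a polynomial, then $\langle g,h\rangle$ depends on finitely many Taylor coefficients of $g$. We use the same formula to define it for all $g\in\Hol(\B)$.

\begin{lem}\label{lem:phillips}
If $\re\langle Lh,h\rangle\le\omega\|h\|^2$ for all polynomials $h$, then $L$ generates on $\cH$ a semigroup with $\|T(t)\|\le e^{\omega t}$.
\end{lem}

\begin{proof}
We may assume that $\omega=0$. For a polynomial $h$, the functional $g\mapsto\langle Lg,h\rangle$ depends on finitely many Taylor coefficients of $g$. So it equals $\langle g,Bh\rangle$ for a unique polynomial $Bh$. The operator $B$ is linear, densely defined and dissipative. By Phillips' theorem \cite{Ph}, every such operator has an extension $\widetilde B$ which generates a contraction semigroup. Then $A=\widetilde B^*$ also generates one. For $g\in D(A)$ and all polynomials $h$ we have $\langle Ag,h\rangle=\langle g,Bh\rangle=\langle Lg,h\rangle$. Hence $Ag=Lg$.
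\end{proof}

\begin{lem}\label{lem:parts}
Let $g,h\in\Hol(\overline\B)$, and let $dS$ be the surface measure on $\Sp$. Then
\[
\langle\partial^\alpha g,h\rangle_{\cA_m}=
\begin{cases}
\dfrac{(m-1)!}{(m-1-|\alpha|)!}\displaystyle\int_\B g\,\bar h\,\bar z^\alpha(1-|z|^2)^{m-1-|\alpha|}dV&\mbox{if }|\alpha|<m,\\[3mm]
\dfrac{(m-1)!}{2}\displaystyle\int_\Sp g\,\bar h\,\bar z^\alpha\,dS&\mbox{if }|\alpha|=m.
\end{cases}
\]
\end{lem}

\begin{proof}
Integrate by parts $|\alpha|$ times, using $\int_\B\partial_j\Phi\,dV=\frac12\int_\Sp\Phi\,\bar z_j\,dS$. The factors $\bar h$ and $\bar z_i$ are annihilated by $\partial_j$, and a boundary term appears only at the $m$-th step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:suff}]
In each case we check the hypothesis of Lemma~\ref{lem:phillips}. Let $h$ be a polynomial.

a) Replace $a_\alpha(z)$ by $a_\alpha(\rho z)$ and let $\rho\uparrow1$. Lemma~\ref{lem:parts} gives
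\[
\Big\langle\sum_{|\alpha|=m}\partial^\alpha(a_\alpha h),h\Big\rangle_{\cA_m}
=\lim_{\rho\uparrow1}\frac{(m-1)!}{2\rho^m}\int_\Sp q(\rho e)|h(e)|^2dS(e).
\]
By $(BP)$ the real part is nonpositive.

b) We have
\[
\langle Gh^{(m)},h\rangle_{\cD_m}=\sum_{j<m}(Gh^{(m)})_j\,\bar h_j+\big\langle(Gh^{(m)})^{(m)},h^{(m)}\big\rangle_{\cA_m}.
\]
The sum involves only $h_0,\dots,h_{2m-1}$, so it is $O(\|h\|_{\cD_m}^2)$. The last term has nonpositive real part by the proof of a).

c) Take the norm with $\|z^k\|^2=(k+1)^{-\nu}$, where $\nu=0$ for $H^2$ and $\nu=1$ for $A^2$. Write $\sigma=G/z^m=\sum s_lz^l=\sigma^-+\sigma^+$, where $\sigma^-$ is the principal part at $0$, and define
\[
Lf=\big(\sigma^+\,(z^mf)^{(m-\nu)}\big)^{(\nu)}+\big(z^m\sigma^-f\big)^{(m)} .
\]
This operator has holomorphic coefficients, and its leading coefficient is $G$. Let $c_n=\prod_{i=\nu+1}^m(n+i)$ for $n\ge0$, and $c_{-1}=0$. The coefficient of $z^k$ in $Lz^j$ is $(k+1)^\nu s_{k-j}c_{\min(j,k)}$. It comes from the first term of $L$ if $k\ge j$, and from the second if $k<j$. Therefore
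\begin{align*}
\langle Lh,h\rangle&=\sum_{n\ge0}(c_n-c_{n-1})\sum_{j,k\ge n}s_{k-j}h_j\bar h_k\\
&=\sum_{n\ge0}(c_n-c_{n-1})\lim_{\rho\uparrow1}\int_0^{2\pi}\sigma(\rho e^{it})\Big|\sum_{j\ge n}h_je^{ijt}\Big|^2\frac{dt}{2\pi}.
\end{align*}
All sums are finite and $c_n\ge c_{n-1}$. So the real part is nonpositive.
\end{proof}

If the inequality in $(BP)$ is strict, the phenomenon of Example~\ref{ex:sharp}\,c) does not occur.

\begin{prop}\label{prop:strict}
Let $L$ be any operator \eqref{eq:L} with $\beta(p)<0$. Then \eqref{eq:cp} has a unique solution on $[0,\infty)$ for each $f\in\Hol(\B)$.
\end{prop}

\begin{proof}
Let $\rho<1$ be so close to $1$ that $\re q<0$ on $\rho\Sp$. The substitution $z\mapsto\rho z$ turns $L$ on $\rho\B$ into an operator $L_\rho$ on $\B$. Write it as $L_\rho h=\sum_{|\alpha|\le m}\partial^\alpha(b_\alpha h)$, with $b_\alpha\in\Hol(\overline\B)$. By Lemma~\ref{lem:parts} there are $c,C,\omega>0$ such that
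\[
\re\langle L_\rho h,h\rangle_{\cA_m}\le-c\int_\Sp|h|^2dS+C\int_\B|h|^2dV\le\omega\|h\|_{\cA_m}^2
\]
for $h\in\Hol(\overline\B)$. For the second inequality, expand $h$ into homogeneous parts and note that $\int_\B|h|^2dV=(2k+2d)^{-1}\int_\Sp|h|^2dS$ in degree $k$. Lemma~\ref{lem:phillips} now gives a global solution on $\rho\B$. By the same estimate and Gronwall's lemma, two solutions on a ball larger than $\rho\B$ with the same initial value agree on $\rho\B$, hence on that ball. So the solutions obtained for different $\rho$ fit together, and the resulting solution on $\B$ is unique.
\end{proof}

\section{Conclusion}\label{sec:concl}

Theorems~\ref{th:nec} and~\ref{th:suff} give the characterization announced in the introduction.

\begin{thm}\label{th:ball}
Let $d,m\ge1$ and $p(z,\xi)=\sum_{|\alpha|=m}a_\alpha(z)\xi^\alpha$ with $a_\alpha\in\Hol(\B)$. The following are equivalent:
\begin{itemize}
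\item[(i)] $\limsup_{|z|\to1}\re p(z,\bar z)\le0$;
\item[(ii)] $f\mapsto\sum_{|\alpha|=m}\partial^\alpha(a_\alpha f)$ generates a contraction semigroup on $\cA_m$;
\item[(iii)] some operator with principal symbol $p$ generates on some admissible space;
\item[(iv)] some operator with principal symbol $p$ satisfies $(S)$.
\end{itemize}
\end{thm}

With Proposition~\ref{prop:factor}, they give the following on the disc.

\begin{thm}\label{th:disc}
Let $m\ge1$ and $G\in\Hol(\D)$, $G\ne0$. The following are equivalent:
\begin{itemize}
\item[(i)] $G(z)=-F(z)\prod_{j=1}^m(z-b_j)(1-\bar b_jz)$ with $b_j\in\overline\D$, $F\in\Hol(\D)$ and $\re F\ge0$;
\item[(ii)] $f\mapsto Gf^{(m)}$ generates on $\cD_m$;
\item[(iii)] $f\mapsto Gf^{(m)}$ generates on some admissible space;
\item[(iv)] some operator of order $m$ with leading coefficient $G$ generates a contraction semigroup on $H^2(\D)$;
\item[(v)] some operator of order $m$ with leading coefficient $G$ generates on some admissible space.
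\end{itemize}
In (iv), $H^2(\D)$ may be replaced by $A^2(\D)$.
\end{thm}

Complete holomorphic vector fields on $\B$ are polynomials of degree at most $2$. Theorem~\ref{th:nec} and Proposition~\ref{prop:rigid} extend this rigidity to all orders.

\begin{cor}
If $L$ generates a $C_0$-group on an admissible space, then its coefficients of order $m$ are polynomials of degree at most $2m$. If these coefficients are polynomials of degree less than $m$, not all zero, then $L$ does not satisfy $(S)$, and so generates on no admissible space.
\end{cor}

Arendt and Chalendar \cite{AC} observe that generators of the form $Gf'$ have maximal domain, so that there are no boundary conditions. In higher order, the number of boundary conditions is at most the number of points $b_j$ on the circle.

\begin{prop}
Let $d=1$. Suppose that $L$, with leading coefficient $G\ne0$, generates on an admissible space $X$, with generator $A$. Write $G$ in the form \eqref{eq:bpm}. Then the codimension of $D(A)$ in $\{f\in X:Lf\in X\}$ is at most $\#\{j:|b_j|=1\}$. In particular, the domain is maximal if $G$ has $m$ zeros in $\D$.
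\end{prop}

\begin{proof}
For $\lambda$ in the resolvent set of $A$ we have
\begin{equation}\label{eq:dec}
\{f\in X:Lf\in X\}=D(A)\oplus\{f\in X:Lf=\lambda f\}.
\end{equation}
Since $F$ has no zero, $G$ has $N=\#\{j:|b_j|<1\}$ zeros in $\D$, counted with multiplicity. By Komatsu's index theorem \cite{Ko}, an operator of order $m$ whose leading coefficient has $N$ zeros in $\D$ has finite dimensional kernel and cokernel on $\Hol(\D)$, and index $m-N$. Thus the range of $\lambda-L$ has finite codimension in the Fr\'echet space $\Hol(\D)$, and so is closed. It contains $X$, hence it is all of $\Hol(\D)$. Therefore the kernel has dimension $m-N$.
\end{proof}

\begin{exam}
Boundary conditions do occur. The function $G(z)=1-z^4$ has the form \eqref{eq:bpm} with $m=2$, $b_1=1$, $b_2=-1$ and $F=(1+z^2)/(1-z^2)$. So $f\mapsto Gf''$ generates on $\cD_2$. At each zero of $G$, the equation $Gf''=\lambda f$ has a regular singular point with exponents $0$ and $1$. Hence every solution is bounded on $\D$, and $f''=\lambda f/G\in\cA_2$. By \eqref{eq:dec}, exactly two boundary conditions are needed.
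\end{exam}

\section{Domains for the heat equation}\label{sec:conf}

Let $\Omega\ne\C$ be a simply connected planar domain and $h:\D\to\Omega$ a conformal map. The substitution $f\mapsto f\circ h$ turns an operator of order $m$ on $\Omega$ with leading coefficient $a$ into an operator on $\D$ with leading coefficient
\[
G=(a\circ h)/(h')^m .
\]
The same is true of the isomorphism $f\mapsto h'\cdot f\circ h$ from $A^2(\Omega)$ onto $A^2(\D)$. Weights of this kind take one outside the class of operators $Gf'$, as is pointed out in \cite[Section 6]{AC}. Here they only change the lower order terms, so our results can be transferred. For fixed $a$, formula \eqref{eq:bpm} becomes a condition on the shape of $\Omega$. We work it out for $m=2$ and $a=1$.

\begin{thm}\label{th:heat}
The following are equivalent:
\begin{itemize}
\item[(i)] for some $a_0,a_1\in\Hol(\Omega)$, the operator $f\mapsto f''+a_1f'+a_0f$ generates on $A^2(\Omega)$;
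\item[(ii)] for some $a_0,a_1\in\Hol(\Omega)$, the problem $u_t=u''+a_1u'+a_0u$, $u(0)=f$, has a solution in $\Hol(\Omega)$ on some time interval for each $f\in H^\infty(\Omega)$;
\item[(iii)] there is a conformal map $k$ from a horizontal strip or a horizontal half-plane onto $\Omega$ such that $|\arg k'|\le\pi/4$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (i) or (ii). By Theorem~\ref{th:nec} and Proposition~\ref{prop:factor}, $G=(h')^{-2}$ has the form \eqref{eq:bpm} with $m=2$. As $G$ has no zero, $b_1,b_2\in\T$. So $G=Fg^2$, where
\[
g(z)=\gamma(z-b_1)(z-b_2),\qquad\gamma^2=-\bar b_1\bar b_2 .
\]
The function $1/g$ has a primitive $\psi$ which is a multiple of $\log\frac{z-b_1}{z-b_2}$ if $b_1\ne b_2$, and of $\frac1{z-b_1}$ otherwise. So $\psi$ maps $\D$ conformally onto a strip or a half-plane. On $\T$ we have $g^2=-z^2|z-b_1|^2|z-b_2|^2$. Thus $iz\psi'(z)$ is real, and the boundary of $\psi(\D)$ is horizontal. The map $k=h\circ\psi^{-1}$ satisfies $(k'\circ\psi)^2=1/F$. Hence $k'$ takes its values in one of the two components of $\{\zeta\ne0:\re\zeta^2\ge0\}$. After changing the sign of $\gamma$ if necessary, we obtain (iii).

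Assume (iii). There is a conformal map $\psi$ from $\D$ onto the strip or half-plane such that $(\psi')^{-2}$ is a positive multiple of $(1-z^2)^2$ or of $-(1-z)^4$. For $h=k\circ\psi$, the function $(h')^{-2}=(k'\circ\psi)^{-2}(\psi')^{-2}$ has the form \eqref{eq:bpm}, with $b_1=1$ and $b_2=\mp1$. Theorem~\ref{th:suff}\,c) for $A^2(\D)$ gives (i). For $H^2(\D)$, which contains $H^\infty(\D)$, it gives (ii).
\end{proof}

\begin{exam}
The disc does not satisfy these conditions, since $G=1$ violates $(BP)$. Let $\Omega$ be the rhombus with vertices $\pm1$ and $\pm i\tan\vartheta$, where $0<\vartheta<\pi/2$. By the Schwarz--Christoffel formula, $(h')^{-2}$ is a positive multiple of
\[
(1-z^2)^2\Big(\frac{1+z^2}{1-z^2}\Big)^{4\vartheta/\pi}.
\]
For $\vartheta\le\pi/4$ this has the form \eqref{eq:bpm}. On $\T\setminus\{\pm1,\pm i\}$, the sign of $\re q$ is that of $-\cos2\vartheta$. So the conditions of Theorem~\ref{th:heat} hold if and only if $\vartheta\le\pi/4$.

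The limit case is the square, where $G$ is a multiple of $1-z^4$. It is known from control theory. The Bergman space of the square is the reachable space of the heat equation on the diagonal \cite{HO}, and heat semigroups on such spaces of holomorphic functions are studied in \cite{ELT,ET}. Theorem~\ref{th:heat} shows that no choice of lower order terms or boundary conditions allows a larger angle.
\end{exam}

\end{document}
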